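# Variable Elimination without Unfolding in a Linear Lambda Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variable Elimination (VE) runs in time linear in the size of a Bayesian network and exponential in its treewidth. A probabilistic program with reusable definitions can describe a network exponentially larger than itself. Known guarantees for such programs depend either on the size of that network, or exponentially on the number of arguments of a definition. We remove both costs. For the linear λ-calculus with definitions and conditioning, at all types, we compute the posterior to $p$ significant bits in time $2^{O(w)}(n+p)^{O(1)}$. Here $n$ is the size of the *program* and $w$ is the treewidth of the *unfolded network*, which is never built. We also prove that linearity cannot be dropped. If arguments may be duplicated, approximate inference for recursion-free programs of order $k$ is $k$-EXPTIME-complete, even for bounded types and networks of bounded treewidth.

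**Keywords:** Linear Logic · Lambda Calculus · Bayesian Inference · Probabilistic Programming · Treewidth

## 1 Introduction

A probabilistic program is a short description of a stochastic model, and inference is the task of computing the distribution it describes. When the model is given as a Bayesian network, the cost of exact inference is controlled by its structure: with a good elimination order, VE [27, 6] is linear in the size of the network and exponential only in its treewidth. Programs, however, can name a sub-model and reuse it. A program of $h$ lines can describe a network with $2^h$ nodes, so even a bound linear in the network may be of no use.

Koller, McAllester and Pfeffer [15] proposed to look for a single inference algorithm, working on a general-purpose language, that competes with the specialised ones. Ehrhard, Faggian and Pagani [9] showed that VE, in any order, is a rewriting of terms in a linear λ-calculus $\mathcal L$. Their terms have no reusable definitions, so they are as large as the networks they describe. That paper points to two further goals: general-purpose algorithms of reasonable cost, and the extension of factorised inference to larger fragments of the λ-calculus.

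Two methods are available for programs with definitions. One can *unfold* all calls and run VE, paying for the size of the unfolded network. Or one can *tabulate* each definition once and reuse its table. The best guarantee for the second method is due to Peterseim and Lopuhaä-Zwakenberg [22]. It is polynomial in the program, but a table is exponential in the number of arguments of the definition, even when the model is a tree.

In this paper we give an algorithm with the advantages of both methods. It is *polynomial in the program and single-exponential in the treewidth of the unfolded network*. It handles higher-order definitions and conditioning, and it needs neither an elimination order nor the treewidth as input. Its one essential requirement is that of $\mathcal L$: variables of function type are linear. We show that without this requirement no such algorithm exists, and we determine the complexity of inference at every order.

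*Factorising inference, across definitions.* Fix a permutation $\sigma$ of $\{1,\dots,r\}$ and stochastic matrices $\mathtt M_j$, and consider

$$F_0=\lambda(x_1,\dots,x_r).\,(\mathtt M_1x_{\sigma(1)},\dots,\mathtt M_rx_{\sigma(r)}),\qquad F_{i+1}=\lambda x.\,F_i(F_i\,x).\tag{1}$$

The main term samples a common cause $z$, samples each $x_j$ given $z$, applies $F_h$, and returns the disjunction of the results. The unfolded network has treewidth at most $3$. Yet it has more than $2^h$ nodes, and the table of each $F_i$ has $4^r$ entries.

The natural remedy is to summarise a definition by a small *network* of factors in place of one table. The difficulty is to decide which factors to merge without knowing the contexts in which the definition will be called. In (1), merging two chains into one table looks harmless, since the table has four variables. But let $\sigma$ be a cyclic shift, and merge the chains of $F_0$ in consecutive pairs. The unfolded network then becomes a brick wall, of treewidth of order $\min(r,2^h)$. Moreover, losing even a constant factor in width at each level of definitions would be fatal.

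We merge a set of factors only if it is *well-linked*, that is, if it cannot be cut into two parts that both have a smaller boundary. Well-linked sets have boundary $O(w)$, the property does not depend on the calling context, and it survives earlier merges. Hence no loss accumulates. We show that such merges suffice to shrink a definition to a size linear in its type.

*Factorising inference, beyond linearity.* Now consider

$$F_0=\lambda s.\,\mathtt{Maj}(s,s,s),\qquad F_{i+1}=\lambda s.\,F_i(F_i\,s),\tag{2}$$

where $s$ is a *sampler*, run afresh at each occurrence. The types are tiny and the unfolded network is a tree. But $F_h$ denotes the $2^h$-fold iterate of a cubic polynomial. With other fixed matrices in place of $\mathtt{Maj}$, such iterates can store the tape of a Turing machine in the digits of a probability, and run the machine.

*Contents of the paper.*

- Sect. 2 defines the calculus $\mathcal L^+$, which extends $\mathcal L$, and its semantics.
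- Sect. 3 associates a network with each program, and states the facts we need about well-linked sets.
- Sect. 4 is the core of the paper. It gives the algorithm and bounds its cost (Theorems 1 and 2).
- Sect. 5 proves $k$-EXPTIME-completeness for the non-linear calculus (Theorem 3).

Full proofs are in the Appendix.

### Related work

*Inference on programs.* Object-oriented Bayesian networks [16], factor graph grammars [3] and the linearly typed language of [2] share work between calls through tables indexed by the interface of a definition. Dice [13] compiles each function once, but its formulas can grow exponentially through calls, as observed in [22].

The closest result is [22]. It treats first-order programs, in time exponential in the largest treewidth of a function body, and polynomial in the size, the precision and the logarithm of the inverse probability of the evidence. We allow all linear types, replace the parameter by the treewidth of the model (see Prop. 2), and remove the dependence on the evidence. The last improvement comes simply from evaluating a subtraction-free circuit in floating point. The links between linear logic and Bayesian networks are developed in [8, 10, 7]. There the cost is measured on a proof or a type derivation, without sharing between calls.

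*Graph decompositions.* Processing a hierarchically defined graph through small summaries goes back to Lengauer and Wanke [20]. For trees, Lohrey, Maneth and Schmidt-Schauß [21] reduce the number of parameters of a linear grammar to one in polynomial time. Our Corollary 1 plays a similar role for networks of any treewidth.

Well-linked sets originate in the work of Robertson and Seymour [23]. Lemmas 2–4, and the refinement of a set into well-linked pieces, are known in essentially this form; see Korhonen [17, 18], who uses them for static and dynamic decompositions of explicit graphs. We include their short proofs. Cutting a tree at least common ancestors is standard in kernelisation [1, 11]. Our contribution is to combine these tools into summaries that are valid in every calling context. To our knowledge, this is the first inference algorithm that is polynomial in the program whenever its network has bounded treewidth.

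*Complexity of higher-order programs.* For deterministic simply typed terms, Terui [26] showed that semantic evaluation gains one exponential every two orders. Theorem 3 shows that with probabilities every order costs an exponential. Kobayashi, Dal Lago and Grellois [14] encode numbers in probabilities to prove almost sure termination undecidable in the presence of recursion; see [4] for decidable fragments. Our simulation uses no recursion. It borrows the Cantor coding of stacks from [25], and the idea of computing by feedback from stochastic computing [12].

## 2 The $\mathcal L^+$ Calculus and its Programs

### 2.1 Syntax

Types, patterns and terms are given by

$$\sigma,\tau::=\mathsf{Bool}\mid\sigma\otimes\tau\mid\sigma\multimap\tau,\qquad \vec v::=v\mid(\vec v,\vec v'),$$

$$e::=v\mid\mathtt M\mid F\mid(e,e')\mid\lambda\vec v.e\mid e\,e'.$$

A type without $\multimap$ is *positive*, and $P,Q$ range over positive types. Variables carry their types, and the variables of a pattern are distinct. A constant $\mathtt M$ is a matrix of non-negative rationals, of type $Q$ or $P\multimap Q$. The symbol $F$ is the name of a definition.

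The typing rules are the usual ones for pairs, abstraction and application, with one condition: *a variable of non-positive type occurs exactly once in its scope*. Positive variables, constants and names may occur any number of times. We write $\mathtt{let}\ \vec v=e\ \mathtt{in}\ e'$ for $(\lambda\vec v.e')\,e$.

A *program* is a sequence $\pi=(F_1=e_1;\dots;F_h=e_h)$. Each *body* $e_i$ is closed, has the type of $F_i$, and mentions only earlier names. The last name has type $\mathsf{Bool}$. We discard the definitions on which $F_h$ does not depend. The *size* $n$ of $\pi$ is the length of its text, with every subterm annotated by its type and every matrix written out in binary.

*Remark 1.* The terms of $\mathcal L$ are terms of $\mathcal L^+$. Coins and Boolean connectives are matrices. So is $\mathtt{observe}:\mathsf{Bool}\multimap\mathsf{Bool}$, whose only non-zero entry is a $1$ at $(\mathtt t,\mathtt t)$. Thus the programs of [22] are included. A query about several variables is asked by returning the truth value of an event.

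### 2.2 Semantics

We use weighted relations [19], as in [9]. The web of $\mathsf{Bool}$ is $\{\mathtt t,\mathtt f\}$. The web of $\sigma\otimes\tau$, and that of $\sigma\multimap\tau$, is the product of the two webs. For an assignment $\rho$ of web elements to the free variables,

$$[\![v]\!]_{\rho,b}=\delta_{\rho(v),b},\qquad[\![\mathtt M]\!]_{\rho,b}=\mathtt M_b,\qquad[\![F_i]\!]_{\rho,b}=[\![e_i]\!]_b,$$

$$[\![(e,e')]\!]_{\rho,(b,b')}=[\![e]\!]_{\rho,b}\,[\![e']\!]_{\rho,b'},\qquad[\![\lambda\vec v.e]\!]_{\rho,(a,b)}=[\![e]\!]_{\rho[\vec v\mapsto a],b},$$

$$[\![e\,e']\!]_{\rho,b}=\sum_a[\![e]\!]_{\rho,(a,b)}\,[\![e']\!]_{\rho,a}.$$

The program denotes the two weights $z_b=[\![F_h]\!]_b$. If they are not both zero, its *posterior* is $z_{\mathtt t}/(z_{\mathtt t}+z_{\mathtt f})$.

## 3 Programs as Sets of Factors

### 3.1 Factors

A *factor* is a non-negative function of finitely many Boolean variables, called its *nodes*. A *network* $N$ is a finite family of factors. Its *primal graph* joins two nodes when they occur in a common factor.

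A *tree decomposition* of $N$ is a tree of sets of nodes, called bags. The nodes of each factor must lie in a common bag, and the bags containing any given node must form a subtree. The *treewidth* $\mathrm{tw}(N)$ is the least possible value of the largest bag size minus one.

For $A\subseteq N$, the *boundary* $\partial A$ is the set of nodes that occur both in $A$ and in $N\setminus A$. The *degree* of $A$ is $d(A)=|\partial A|$. Checking one node at a time gives

$$d(A\cup B)+d(A\cap B)\le d(A)+d(B),\qquad d(A\setminus B)+d(B\setminus A)\le d(A)+d(B).\tag{3}$$

Let $\Phi(A)$ be the factor on $\partial A$ obtained by multiplying the factors of $A$ and summing out their other nodes. For disjoint $A$ and $B$, distributivity gives the basic step of VE:

$$\Phi(A\cup B)=\sum_{(\partial A\cup\partial B)\setminus\partial(A\cup B)}\Phi(A)\,\Phi(B).\tag{4}$$

To *merge* $A$ is to replace it by the single factor $\Phi(A)$. Suppose $H$ is obtained from $N$ by merging disjoint sets. Then every $B\subseteq H$ stands for a set $\widehat B\subseteq N$, and

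$$\partial B=\partial\widehat B,\qquad\Phi(B)=\Phi(\widehat B).\tag{5}$$

Indeed, a merge removes only nodes that occur in no other factor.

### 3.2 The Network of a Program

**Definition 1 (Network of a body).** Give each bound variable of $e_i$ a list of fresh nodes, one for each occurrence of $\mathsf{Bool}$ in its type. Give each subterm occurrence a list of *ports*, again one for each occurrence of $\mathsf{Bool}$ in its type, as follows.

- An occurrence of $v$ has fresh ports. Each is joined to the corresponding node of $v$ by a binary equality factor.
- A constant $\mathtt M$ has fresh ports, which carry the factor $\mathtt M$.
- A name $F_j$ has fresh ports, which carry a *call* to $F_j$.
- The ports of $(e,e')$ are those of $e$ followed by those of $e'$.
- The ports of $\lambda\vec v.e$ are the nodes of $\vec v$ followed by the ports of $e$.
- In $e\,e'$, the argument ports of $e$ are joined to the ports of $e'$ by equality factors. The other ports of $e$ are the ports of $e\,e'$.

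The ports of $F_i$ are those of $e_i$. They are pairwise distinct, and $r_i\ge1$ denotes their number. Finally, every node receives a *marker*, a unary factor with constant value $1$. The markers on the ports of $F_i$ are its *port markers*.

Markers affect neither the semantics nor the treewidth. They ensure that the ports of a call always occur outside that call.

**Definition 2 (Unfolding).** Let $E_i$ consist of the factors of the body $e_i$ other than its port markers, together with a copy of $E_j$ for each call to $F_j$. The ports of the copy are identified with those of the call, and its other nodes are fresh. Let $N_i$ be $E_i$ together with the port markers of $F_i$. The *unfolded network* of $\pi$ is $N_h$, and we put $w=\mathrm{tw}(N_h)$.

**Proposition 1.** *In $N_i$, the factor $\Phi(E_i)$, seen as a function of the ports, is $[\![F_i]\!]$.*

**Lemma 1 (Locality).** *Suppose $e_i$ calls $F_j$, and let $A\subseteq E_j$. The copy of $A$ in $N_i$ has the same boundary and the same factor $\Phi$ as $A$ has in $N_j$, up to renaming. Moreover, $\mathrm{tw}(N_i)\le w$ for every $i$.*

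The next statement compares $w$ with the parameters of the two known methods.

**Proposition 2.**

1. *If $\pi$ is a single let-term listing a Bayesian network whose moral graph has treewidth $t$, and returning one of its variables, then $t\le w\le t+1$.*
2. *Suppose the network of every body has treewidth at most $t$ when each call, and the list of its own ports, is counted as a factor. Then $w\le t$.*

The gap in item 2 is unbounded: program (1) has $w\le3$ and $t\ge2r-1$.

### 3.3 Well-Linked Sets

**Definition 3.** A *split* of $A\subseteq N$ is a partition $A=A_1\uplus A_2$ with $d(A_1)<d(A)$ and $d(A_2)<d(A)$. A set with no split is *well-linked*.

Singletons are well-linked, and so are sets of degree zero.

**Lemma 2 (Degree).** *A well-linked subset of $N$ has degree at most $3(\mathrm{tw}(N)+1)$.*

**Lemma 3 (Transitivity).** *Let $H$ be obtained from $N$ by merging disjoint well-linked sets. If $B$ is well-linked in $H$, then $\widehat B$ is well-linked in $N$.*

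**Lemma 4 (Finding splits).** *One can find a split of $A$, or decide that there is none, in time $4^{d(A)}$ times a polynomial in the size of the network.*

## 4 Variable Elimination over Definitions

### 4.1 Elimination Strategy

**Definition 4 (Summary).** A *summary* of $F_i$ is the network obtained by partitioning $E_i$ into sets that are well-linked in $N_i$, and merging each of them.

Only the merged factors are stored. The sets they stand for may be exponentially large, and they appear only in the analysis.

**Definition 5 (The algorithm).** For $i=1,\dots,h$, perform the following steps.

1. *Assemble.* Let $H_i$ be the network of the body $e_i$, with each call replaced by a fresh copy of the summary of the called name. Copies share their tables. All boundaries below are taken in $H_i$.
2. *Decompose.* Build a rooted binary tree $T$ whose vertices $u$ are labelled by sets $A_u\subseteq H_i$. The root is labelled by $H_i$, and singletons are leaves. If $A_u$ has a split, its two parts label the children of $u$. Otherwise the children are labelled by $\{\phi\}$ and $A_u\setminus\{\phi\}$, for an arbitrary $\phi\in A_u$.
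3. *Cut.* Delete from $T$ the leaves that are port markers of $F_i$, and their pairwise least common ancestors. For each remaining component, the factors at the leaves of $T$ that lie in it form a *region*.
4. *Refine.* Split each region repeatedly, until all parts are well-linked. Call these parts *pieces*.
5. *Eliminate.* For each piece $B$, compute the factors $\Phi(B\cap A_u)$ from the leaves of $T$ to its root, using (4). The resulting factors $\Phi(B)$ form the summary of $F_i$.

For $i=h$, apply step 5 instead to the set $B$ of all factors of $H_h$ except the port marker. Return $\Phi(B)$.

The bounds in the next lemma do not depend on $i$.

**Lemma 5 (Invariant).** *Let $m=3(w+1)$. For every $i$:*

1. *every well-linked subset of $H_i$ has degree at most $m$;*
2. *every $A_u$ has degree at most $2m$;*
3. *there are at most $2r_i$ regions, each of degree at most $4m$;*
4. *the pieces give a summary of $F_i$ with at most $2r_i\,2^{4m}$ factors;*
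5. *each use of (4) involves at most $5m$ nodes.*

We record the additions and multiplications of step 5 as gates of an arithmetic circuit, whose inputs are the matrix entries and the constants $0$ and $1$.

**Theorem 1.** *Given a program of $\mathcal L^+$ of size $n$ whose unfolded network has treewidth $w$, the algorithm builds a subtraction-free circuit computing $z_{\mathtt t}$ and $z_{\mathtt f}$ exactly. The circuit has size $2^{O(w)}n$, and it is built in time $2^{O(w)}n^{O(1)}$.*

Each table computed is $\Phi(A)$ for a set $A$ of factors of the unfolded network. The run is therefore an elimination of width $O(w)$ on that network, in which repeated steps are performed only once. As in [9], the resulting factorisation is itself a program.

**Corollary 1.** *In time $2^{O(w)}n^{O(1)}$ one can transform $\pi$ into a program with the same denotation that has $2^{O(w)}n$ definitions, each of type $Q$ or $P\multimap Q$ and each with $O(w+1)$ nodes in its body.*

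### 4.2 Complexity Analysis

The exact weights may have exponentially many digits, so a polynomial bound on the bit complexity must refer to a precision.

**Theorem 2.** *Given $\pi$ and $p$, one can decide whether $z_{\mathtt t}$ and $z_{\mathtt f}$ vanish, and compute them and the posterior with relative error at most $2^{-p}$, in time $2^{O(w)}(n+p)^{O(1)}$. Results are given in floating-point form.*

The bound holds however improbable the evidence is.

One may ask whether the dependence on $w$ could be subexponential. One may also ask whether a parameter could be identified with its argument in Definition 1, in place of being joined to it by an equality factor. Both changes meet an obstacle.

**Proposition 3.**

1. *If inference ran in time $2^{o(w)}n^{O(1)}$, every language decidable in linear space would be decidable in time $2^{o(s)}$ on inputs of length $s$.*
2. *Inference is PSPACE-hard for programs whose unfolded network has treewidth at most $4$ after the two nodes of each equality factor are identified.*

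*Both statements hold already for deterministic first-order programs.*

## 5 Variable Elimination beyond Linearity

Let $\Lambda$ be the simply typed λ-calculus over stochastic matrices, with no linearity condition:

$$\sigma,\tau::=P\mid\sigma\to\tau,\qquad e::=x\mid F\mid\lambda x.e\mid e\,e'\mid\mathtt M(e_1,\dots,e_c).$$

Here $c\ge0$, and $\mathtt M$ is a rational stochastic matrix from $P_1\otimes\dots\otimes P_c$ to $Q$. Programs and their sizes are defined as in Sect. 2. There is still no recursion.

A positive type denotes the set of probability vectors on its web, an arrow type denotes the set of all functions, and

$$[\![\mathtt M]\!](u_1,\dots,u_c)_b=\sum_{a_1,\dots,a_c}\mathtt M_{(a_1,\dots,a_c),b}\prod_j(u_j)_{a_j}.$$

This is the call-by-name semantics of probabilistic coherence spaces [5], read as functions. In terms of linear logic, $P\to Q$ is $!P\multimap Q$: each occurrence of the parameter draws a new sample.

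Expanding all names and β-normalising turns a program into a tree of matrices. This tree is a term of $\mathcal L^+$ with the same denotation. We call its network the unfolded network of the program. Its treewidth is bounded in terms of the types of the matrices alone.

Positive types have order $0$, and $\mathrm{ord}(\sigma\to\tau)=\max(\mathrm{ord}\,\sigma+1,\mathrm{ord}\,\tau)$. A program has *order $k$* if all its variables and names have types of order at most $k$. So (2) has order $1$. The *shape* of a definition is the definition up to the choice of names. Put $\exp_0(t)=t$ and $\exp_{k+1}(t)=2^{\exp_k(t)}$.

**Theorem 3.** *Fix $k\ge1$.*

1. *The probability that a program of $\Lambda$ of order $k$ returns $\mathtt t$ can be computed within $2^{-p}$ in time polynomial in $\exp_k(n^{O(1)})$ and $p$.*
2. *It is $k$-EXPTIME-hard to distinguish programs of order $k$ for which this probability is at least $0.99$ from those for which it is at most $0.01$. Hardness holds for programs built from a fixed finite set of shapes, in which at most two names defined before any point are used after it. Their unfolded networks have bounded treewidth.*

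Since $\mathrm P\ne\mathrm{EXPTIME}$, this excludes unconditionally any algorithm for $\Lambda$ that is polynomial when types and treewidth are bounded. The obstruction appears at order $1$, where the only duplicated arguments are samplers.

*Remark 2.* The hardness comes from probabilities and duplication together. If all matrices are deterministic, each type has finitely many relevant values. A program over finitely many shapes is then evaluated with one table lookup per definition, at any order. If instead function variables are linear, Theorem 2 applies.

The proof of item 2 codes a stack by the bias of a coin. Pushing is an affine map, and the top bit is read by iterated majority. Popping is an expanding map, which we approximate as the attracting fixed point of a feedback loop. Errors grow by a constant factor at each machine step, so a number of feedback rounds proportional to the running time absorbs them.

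## 6 Conclusions and Discussion

For programs whose function variables are linear, inference is polynomial in the program and single-exponential in the treewidth of the model, at all types. When arguments may be duplicated freely, bounded treewidth gives no such guarantee, and every order costs one exponential.

*Discussion and perspectives.* The circuit of Theorem 1 is valid in every commutative semiring, so it also computes, for example, the weight of a most probable assignment. Limited duplication is covered too: a function argument needed $j$ times can be passed as $j$ copies, and a longer type is not by itself an exponential cost.

The constant in our exponent is large, and we have not tried to optimise it. The program of Corollary 1 uses unnormalised weights. It would be interesting to obtain it by local rewriting rules that preserve stochasticity, as [9] does for a single let-term. We have not treated recursion, or conditionals other than those expressed by a matrix that selects between results already computed.

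# Appendix

## A Section 3

*Proof of Proposition 1.* We argue by induction on $i$, and then on a subterm $e$ of $e_i$. Fix values $\rho$ for the nodes of the free variables of $e$, and $b$ for its ports. We claim that $[\![e]\!]_{\rho,b}$ is the product of the factors created in $e$, with calls unfolded, summed over all other nodes created in $e$.

For a variable or a constant this is immediate, and for a name it is the outer induction hypothesis. The two sides of a pair share only nodes of free variables, so the sum factorises. In an abstraction, the nodes of the pattern pass from $\rho$ to $b$. In an application, the equality factors force the argument ports of $e$ to agree with the ports of $e'$. Summing over their common value gives the sum over $a$ in the semantics.

Finally, every node of $N_i$ other than a port has its marker in $E_i$ and occurs only in $E_i$. So $\Phi(E_i)$ sums out exactly these nodes. ∎

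*Proof of Lemma 1.* In $N_j$, a node of $A$ is in the boundary exactly when it is a port or occurs in $E_j\setminus A$. The same description holds for the copy in $N_i$. Its ports are distinct nodes of the body $e_i$, and their markers lie outside the copy. Its other nodes are fresh and occur only in the copy. Hence the boundaries correspond, and so do the factors $\Phi$.

The copy of $E_j$ together with these markers is isomorphic to $N_j$, so $\mathrm{tw}(N_j)\le\mathrm{tw}(N_i)$. Since $F_h$ depends on every definition, all these treewidths are at most $w$. ∎

*Proof of Proposition 2.* (1) The ports of each matrix are joined, by paths of equality factors, to the nodes of the corresponding variable and its parents. Contracting the paths gives the moral graph, so $t\le w$.

Conversely, take a tree decomposition of the moral graph. For each matrix, some bag contains the variable and its parents. Attach to it a path of bags that starts with this family and moves its members along their equality paths, one step at a time. Each step adds one node and then drops one, so bags have at most $t+2$ nodes. The output port is a pendant node.

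(2) Take a decomposition of width at most $t$ for each instance of a body in the unfolding. The ports of a call lie in a bag of the caller and in a bag of the callee. Joining these two bags, for every call, gives a tree decomposition of $N_h$. ∎

*Proof of Lemma 2.* Let $A$ be well-linked, $X=\partial A$ and $t=\mathrm{tw}(N)$. We may assume $|X|\ge2$. Take a tree decomposition of width $t$. By duplicating bags and adding leaves, we may assume that the tree has maximum degree $3$, and that each factor and each node of $X$ is assigned its own leaf, whose bag contains it.

Some edge has at most $2|X|/3$ of the leaves assigned to $X$ on each side. Otherwise, orient every edge towards the side with more than $2|X|/3$ of them, and take a sink. The sink is not a leaf, as $|X|\ge2$. Its at most three branches each contain fewer than $|X|/3$ such leaves, which is impossible.

Let $S$ be the intersection of the two bags at the ends of this edge, and partition $A=A_1\uplus A_2$ according to the sides. A node of $\partial A_1$ outside $S$ occurs only in bags on side 1. It therefore belongs to $X$, and its leaf is on side 1. Thus $d(A_1)\le t+1+2|X|/3$, and likewise for $A_2$. Since this partition is not a split, $|X|\le t+1+2|X|/3$. ∎

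*Proof of Lemma 3.* Suppose that $(C,D)$ is a split of $\widehat B$ in $N$. Let $A\subseteq\widehat B$ be one of the merged sets. As $A$ is well-linked, we may assume $d(A\cap C)\ge d(A)$, exchanging $C$ and $D$ if needed. Since $A\setminus D=A\cap C$, the two inequalities (3) give

$$d(C\cup A)\le d(C),\qquad d(D\setminus A)\le d(D).$$

So $(C\cup A,\,D\setminus A)$ is again a split of $\widehat B$, and it does not divide $A$. Repeating this for each merged set inside $\widehat B$ gives a split that divides none of them. By (5), this is a split of $B$ in $H$, a contradiction. ∎

*Proof of Lemma 4.* Let $X=\partial A$. We claim that $A$ has a split if and only if there are $X_1,X_2\subseteq X$ and a set of nodes $S$ such that:

- $|S|<\min(|X_1|,|X_2|)$, and
- $S$ meets every path from $X_1$ to $X_2$ in the primal graph of $A$, including paths of length zero.

Given a split $(A_1,A_2)$, let $S$ be the set of nodes common to $A_1$ and $A_2$, and let $X_j$ be the set of nodes of $X$ occurring in $A_j$. Then $S$ meets all such paths. Moreover,

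$$d(A_1)=|S|+|X|-|X_2|,\qquad d(A_2)=|S|+|X|-|X_1|,$$

which gives the bound on $|S|$.

Conversely, let $R$ be the set of nodes reachable from $X_1\setminus S$ by paths avoiding $S$. Let $A_1$ consist of the factors of $A$ with a node in $R$, and let $A_2=A\setminus A_1$. All nodes of $A_1$ lie in $R\cup S$, and no node of $A_2$ lies in $R$. Also $R\cap X_2=\emptyset$ and $X_1\subseteq R\cup S$. Hence

$$\partial A_1\subseteq S\cup(X\setminus X_2),\qquad\partial A_2\subseteq S\cup(X\setminus X_1),$$

and both sets have fewer than $|X|$ elements.

It thus suffices to compute a minimum vertex cut for each of the $4^{|X|}$ pairs $(X_1,X_2)$. ∎

## B Section 4

*Proof of Lemma 5.* We use induction on $i$, so the called names already have summaries. By Lemma 1, a set that is well-linked in the network of a callee remains so in $N_i$, with the same factor. Thus $H_i$ is obtained from $N_i$ by merging disjoint well-linked sets.

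(1) If $B$ is well-linked in $H_i$, then $\widehat B$ is well-linked in $N_i$ by Lemma 3. By (5) and Lemmas 1 and 2,

$$d(B)=d(\widehat B)\le3(\mathrm{tw}(N_i)+1)\le m.$$

(2) The root has degree $0$, and the parts of a split have smaller degree than their parent. If $A_u$ has no split, then both $A_u$ and $\{\phi\}$ are well-linked. By item 1 and (3), $d(\{\phi\})\le m$ and $d(A_u\setminus\{\phi\})\le2m$.

(3) The deleted set is closed under least common ancestors, and contains $r_i-1$ internal vertices of $T$. The top vertex of a component is the root or a child of one of these. So there are at most $2r_i-1$ components.

Consider a component with top vertex $u$. At most one deleted vertex $v$ has its parent in the component, since the least common ancestor of two such vertices would lie in the component. The region is therefore $A_u$ or $A_u\setminus A_v$. Its degree is at most $4m$, by item 2 and (3).

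(4) Each split lowers the degree, so a region is divided to depth at most $4m$ and yields at most $2^{4m}$ pieces. The pieces partition the factors of $H_i$ other than the port markers. Hence the sets $\widehat B$ partition $E_i$. They are well-linked in $N_i$ by Lemma 3, and $\Phi(B)=\Phi(\widehat B)$ by (5).

(5) We have $\partial(B\cap A_u)\subseteq\partial B\cup\partial A_u$. So at a vertex with children $u'$ and $u''$, equation (4) involves only nodes of $\partial B\cup\partial A_{u'}\cup\partial A_{u''}$. Every set $B$ treated in step 5 has degree at most $m$: it is well-linked, or it is the final set, whose degree is at most $1$. This gives at most $5m$ nodes. ∎

*Proof of Theorem 1.* By (5) and Prop. 1, the returned factor is $\Phi(E_h)=[\![F_h]\!]$.

The bodies have $O(n)$ factors and ports in total, because the types of all subterms are counted in $n$. By Lemma 5(4), a call with $r$ ports contributes at most $2r\,2^{4m}$ factors. Hence

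$$\sum_i|H_i|=O(2^{4m}n).$$

For a set $B$, step 5 uses (4) only at the $|B|-1$ vertices where both children meet $B$. Each use costs at most $2^{5m+1}$ gates. The sets treated for a given $i$ are disjoint, so the circuit has $O(2^{9m}n)$ gates.

Steps 2 and 4 call Lemma 4 $O(|H_i|)$ times, on sets of degree at most $4m$. All other work is polynomial in $|H_i|$ and $2^m$. The algorithm never refers to $m$ itself. ∎

*Proof of Corollary 1.* For each table $\Phi(A)$ in the run, we define a name $F_A$. It takes the nodes of $\partial A$ as arguments, and returns $\mathtt t$ with weight $\Phi(A)$ and $\mathtt f$ with weight $0$. It has type $\mathsf{Bool}$ if $\partial A$ is empty. Copies of a summary use the same names, with renamed arguments.

For a factor of a body, $F_A$ is a matrix. For a use of (4), let $\mathtt U$ be the constant with weights $(1,1)$, and let $y_1,\dots,y_j$ be the nodes summed out. Put

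$$F_{A\cup B}=\lambda\vec x.\ \mathtt{let}\ y_1=\mathtt U\ \mathtt{in}\cdots\mathtt{let}\ y_j=\mathtt U\ \mathtt{in}\ \mathtt{And}(F_A\,\vec x_A,\ F_B\,\vec x_B),$$

where $\vec x$, $\vec x_A$ and $\vec x_B$ list the three boundaries. This body has $O(m)$ nodes. The main term draws $x$ from $\mathtt U$, calls the last name on $x$, discards the result and returns $x$. ∎

*Proof of Theorem 2.* Let the circuit have $s$ gates. Evaluate it in floating point, with $q$-bit mantissas and binary exponents. Zero is represented exactly, and since there is no subtraction, a computed value is zero exactly when the true value is.

Measure the error of a non-zero value by the absolute error of its logarithm. Each rounding contributes at most $\eta=2^{2-q}$. Before rounding, the error of a sum is at most the larger error of its arguments, and the error of a product is at most the sum of their errors. So the final errors are at most $2^{s+1}\eta$. Taking $q=s+p+O(1)$ gives the required relative error, also for the quotient defining the posterior.

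By the same induction, the binary logarithm of any non-zero value has absolute value $O(2^sn)$. Exponents thus have $O(s+\log n)$ bits. The total time is polynomial in $s$, $n$ and $p$. ∎

*Proof of Proposition 3.* (1) Take a one-tape machine using space $O(s)$. Assume that it halts on its first cell and then stays in the same configuration. Code each cell by a fixed number of Booleans, recording its symbol and, if the head is there, the state.

One step is a definition $F_0$ that applies a fixed deterministic matrix to each cell and its neighbours. Put $F_{i+1}=\lambda x.F_i(F_i\,x)$, for $O(s)$ levels. The main term applies the last name to the initial configuration and inspects the first cell. The program has size $s^{O(1)}$ and every body has $O(s)$ nodes. So $w=O(s)$ by Prop. 2(2).

(2) Take a quantified Boolean formula with variables $x_1,\dots,x_r$. Let $F_0(t,f,x_1,\dots,x_r)$ evaluate its quantifier-free part by a tree of gates of fan-in at most two. Let $F_{j+1}(t,f,\vec x)$ be the conjunction or the disjunction of $F_j(t,f,\vec x,t)$ and $F_j(t,f,\vec x,f)$, according to the quantifier of $x_{r-j}$. The main term binds $t$ and $f$ to the two constants and calls $F_r$.

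After the identifications, every leaf of every gate tree is one of the two nodes $t$ and $f$. Deleting these two nodes leaves factors of at most three nodes, glued in a tree. The treewidth is therefore at most $4$. ∎

## C Section 5

### C.1 The Upper Bound

*Proof of Theorem 3(1).* We use the classical reduction of order [24], stopping before the variables of positive type are substituted.

Turn the program into one term, binding each name by a redex. Put it in η-long form, with simultaneous abstractions and full applications:

$$g::=x(a_1,\dots,a_r)\mid(\lambda x_1\dots x_r.g)(a_1,\dots,a_r)\mid\mathtt M(g_1,\dots,g_c),\qquad a::=\lambda y_1\dots y_s.g.$$

Each $g$ has positive type, and the lists of variables and arguments may be empty. This takes polynomial size. All variables still have order at most $k$, because every argument type of a subterm has order at most $k$.

The *rank* of a redex is the largest order of a variable it binds. For $j=k,\dots,1$, perform one round that contracts all redexes of rank $j$, innermost first. Substituting $\lambda\vec y.g$ for a head variable $x$ creates a redex of rank less than the order of $x$. Existing redexes keep their ranks. So after round $j$, all ranks are less than $j$.

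A round takes a term with $s$ syntax nodes to one with at most $2^s$, by induction on the term. For a contracted redex with body of size $s_0$ and largest argument of size $s_1$, the result has size at most $2^{s_0}(1+2^{s_1})\le2^{s_0+s_1+1}$. For any other constructor, use $1+\sum_j2^{s_j}\le2^{1+\sum_js_j}$.

After $k$ rounds the term has size $S\le\exp_k(n^{O(1)})$, and only redexes of rank $0$ remain. Descending from the root shows that all its variables have positive type. It is therefore a straight-line program with at most $S$ gates, each applying a matrix of the original program to at most $n$ vectors.

Evaluate it, rounding each result to a dyadic probability vector within $\ell_1$-distance $\eta$. A gate is $1$-Lipschitz for $\ell_1$ in each argument, so the final error is at most $(n+1)^S\eta$. Hence $O(S\log n+p)$ bits of precision suffice. ∎

### C.2 The Lower Bound

Fix a $k$-EXPTIME-complete language. By the usual coding of a tape, it is decided by a deterministic machine with two stacks $s_1,s_2\in\{0,1\}^\omega$, of the following form.

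- A step pops one bit from each stack. Depending on these bits and on the state, it changes the state and pushes a word of length at most two on each stack.
- The accepting and rejecting states are never left.
- Initially $s_1$ is a binary code of the input followed by zeros, and $s_2=0^\omega$.
- The machine decides within $\exp_k(t)$ steps, where $t$ is polynomial in the length of the input.

*Codes.* For $b\in\{0,1\}$, let $g_b(y)=(y+1+2b)/5$. For a word $v$, let $g_v$ be the corresponding composite, with the first letter outermost. The code $c(s)\in[0,1]$ of a stack is determined by $c(bs)=g_b(c(s))$. Then $c(0^\omega)=1/4$, and

$$c(0s)\in[1/4,\,7/20],\qquad c(1s)\in[13/20,\,3/4].$$

Let $P$ be a positive type with three components: a state, and two Booleans $x_1,x_2$. We use the name of a Boolean component also for its marginal probability of being true. A vector of type $P$ *$\delta$-represents* a configuration $(q,s_1,s_2)$ if it gives the state $q$ probability at least $1-\delta$, and $|x_i-c(s_i)|\le\delta$ for $i=1,2$.

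*Gadgets.* Consider a procedure that draws a fixed number of independent samples of its argument, looks at one component of each, and flips finitely many rational coins. It is a term $\lambda s.\mathtt M(s,\dots,s)$. The marginals of its output depend only on those of its input. Since $g_v$ is affine, one sample of $y$ suffices to produce a bit of bias $g_v(y)$.

Let $W$ be the type with the components of $P$ and further Booleans $\beta_i,y_i^0,y_i^1$ for $i=1,2$. We use three gadgets.

- $\mathtt{Init}:P\to W$ keeps the state and the $x_i$. It sets $\beta_i=x_i$ and $y_i^b=1/2$.
- $\mathtt{Round}:W\to W$ keeps the state and the $x_i$. It replaces $\beta_i$ by the majority of three samples, that is, by $3\beta_i^2-2\beta_i^3$. It replaces $y=y_i^b$ by
$$y+y(1-y)\bigl(x_i-g_b(y)\bigr).\tag{6}$$
- $\mathtt{Move}:W\to P$ samples a state $q$, and bits $a_1,a_2$ from $\beta_1,\beta_2$. Let $q',v_1,v_2$ be the new state and the pushed words for this triple. It outputs $q'$ and, for each $i$, a bit of bias $g_{v_i}(y_i^{a_i})$.

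To realise (6), draw two samples of $y$, and return their value if they agree. Otherwise draw a sample of $x_i$ and a bit of bias $z=g_b(y)$. Return the sample of $x_i$ if these two differ, and a fair coin if they agree. The result is true with probability

$$y^2+2y(1-y)\Bigl(\tfrac12+\tfrac{x_i-z}{2}\Bigr)=y+y(1-y)(x_i-z).$$

**Lemma 6 (One step).** *Let $\delta\le1/100$ and $\theta=(121/125)^N$. If $u$ $\delta$-represents a configuration, then $\mathtt{Move}(\mathtt{Round}^N(\mathtt{Init}\ u))$ $(6\delta+3\theta)$-represents its successor.*

*Proof.* Fix $i$ and write $s_i=as'$. If $a=0$, then initially $\beta_i\le2/5$. On $[0,2/5]$ we have $3\beta^2-2\beta^3\le\frac{22}{25}\beta$, so $\beta_i\le\theta$ after $N$ rounds. If $a=1$, then symmetrically $\beta_i\ge1-\theta$.

Put $y^*=5x_i-1-2a$. Then $|y^*-c(s')|\le5\delta\le1/20$, so $y^*\in[1/5,4/5]$. For $b=a$, the map (6) is

$$y\mapsto y+\tfrac15\,y(1-y)(y^*-y).$$

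Starting from $1/2$, its iterates stay between $1/2$ and $y^*$, where $y(1-y)\ge4/25$. Each round therefore multiplies the distance to $y^*$ by at most $121/125$. After $N$ rounds,

$$|y_i^a-c(s')|\le5\delta+\theta.$$

The triple sampled by $\mathtt{Move}$ is correct with probability at least $1-\delta-2\theta$. Given this event, the new state is correct. The $i$th output bit then has bias within $5\delta+\theta$ of $c(v_is')$, because $g_{v_i}$ is $1$-Lipschitz. Adding the two errors gives the claim. ∎

**Lemma 7 (Iteration).** *Given a closed term $f:P'\to P'$ with $P'$ positive, and $t\ge0$, a chain of $t+2$ definitions of order $k$ defines the $\exp_k(t)$-fold iterate of $f$. Apart from $f$, the chain uses finitely many shapes, and each definition mentions only the preceding one.*

*Proof.* Put $\sigma_0=P'$ and $\sigma_{j+1}=\sigma_j\to\sigma_j$, so $\sigma_j$ has order $j$. For $j\ge2$, let $\mathbf 2_j=\lambda g.\lambda x.g(g\,x)$, of type $\sigma_j$. Let $I_0=f$ if $k=1$, and $I_0=\mathbf 2_k$ otherwise. Define

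$$I_{j+1}=\lambda x.\,I_j(I_j\,x).$$

If $k=1$, then $I_t$ is the $2^t$-fold iterate of $f$. If $k\ge2$, then $I_t$ is the Church numeral $\exp_2(t)$ at type $\sigma_k$. Applying the numeral $N$ at type $\sigma_j$ to $\mathbf 2_{j-1}$ gives the numeral $2^N$ at type $\sigma_{j-1}$. So $I_t\,\mathbf 2_{k-1}\cdots\mathbf 2_2\,f$ is the required iterate. ∎

*Proof of Theorem 3(2).* Put $T=\exp_k(t)$ and $N=\exp_k(t+8)$. Then $N\ge256T\ge64(T+3)$. The program consists of the following parts, in this order.

1. A chain defining $\mathtt{Round}^N$, by Lemma 7.
2. The definition $\mathtt{Step}=\lambda s.\,\mathtt{Move}(\mathtt{Round}^N(\mathtt{Init}\ s))$.
3. A chain defining $\mathtt{Step}^T$, by Lemma 7.
4. A chain defining a vector $u_0$ that $0$-represents the initial configuration. It starts with the initial state and $x_1=x_2=1/4$. Then, for each bit $b$ of the coded input, taken from last to first, one definition applies $g_b$ to $x_1$.
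5. A main term that returns $\mathtt t$ when a sample of $\mathtt{Step}^T u_0$ has the accepting state.

This program has order $k$ and is computable in polynomial time. It uses a fixed finite set of shapes, and at most two names defined before any point are used after it. It contains only matrices from a fixed finite set, so its unfolded network has bounded treewidth.

It remains to bound the error. Since $121/125\le e^{-0.032}$ and $0.032\cdot64>\ln6$,

$$\theta\le6^{-N/64}\le6^{-(T+3)}.$$

Let $\delta_0=0$ and $\delta_{j+1}=6\delta_j+3\theta$. Then, for all $j\le T$,

$$\delta_j=\tfrac35(6^j-1)\,\theta\le6^{-3}<1/100.$$

So Lemma 6 applies at every step, and $\mathtt{Step}^T u_0$ $\delta_T$-represents the final configuration. The program returns $\mathtt t$ with probability at least $0.99$ if the machine accepts, and at most $0.01$ if it rejects. ∎
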